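\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,enumerate,url}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Con}{Conjecture}
\newtheorem{CThm}{Classical Theorem}
\newtheorem{RThm}{Theorem}
\renewcommand{\theRThm}{\Alph{RThm}}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Nm}{\mathrm N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Gal}{Gal}

\title{The Landau vs.\ Ramanujan threshold for divisor sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11N37; secondary 11M20, 11R45}
\keywords{Divisor sums, Landau and Ramanujan approximations, Euler-Kronecker constants, power residues}

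\begin{document}

\begin{abstract}
In 2021, Ciolan, Languasco and Moree compared the Landau and Ramanujan approximations to the number of $n\le x$ for which a prime $q$ does not divide $\sigma_k(n)$. With $r=(k,q-1)$, they showed that Landau's is better once $q\ge e^{(2+o(1))r\log r}$. Using the recent proof of the quasi-Riemann hypothesis, we lower this bound to $120\,r(\log\log(r+2)+9)$. We show that the order $r\log\log r$ is optimal and that, outside a power-saving set of primes, the exact constant in front of it is $(\gamma-1/2)^{-1}$. Independently of the quasi-Riemann hypothesis, we prove the two conjectures of these authors that list all primes for which Ramanujan's approximation is better when $r=3$ and $r=5$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation and earlier work}
Let $q$ be an odd prime, $k\ge1$ an integer and $\sigma_k(n)=\sum_{d\mid n}d^k$. We consider
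\[
S_{k,q}(x)=\#\{n\le x:q\nmid\sigma_k(n)\}\quad\text{and}\quad S'_{k,q}(x)=\#\{n\le x:q\nmid n\sigma_k(n)\}.
\]
Throughout, $p$ is a prime, $\gamma$ is Euler's constant, and
\[
r=(k,q-1),\qquad h=(q-1)/r.
\]
For odd $h$ both functions are asymptotic to a multiple of $x$, so we assume that $h$ is even unless stated otherwise. By a theorem of Rankin \cite{Rankin}, there is then a constant $C_{k,q}>0$ such that $S_{k,q}(x)$ is asymptotic to each of
\[
C_{k,q}\frac{x}{\log^{1/h}x}\quad\text{and}\quad C_{k,q}\int_2^x\frac{dt}{\log^{1/h}t}.
\]
These are the \emph{Landau} and the \emph{Ramanujan approximation}, named after the two ways in which Landau and Ramanujan estimated the number of sums of two squares. One of them is \emph{better} if it is closer to $S_{k,q}(x)$ for all large $x$. The same terms are used for $S'_{k,q}(x)$.

The comparison was carried out for sums of two squares by Shanks \cite{Shanks}, and for the tau function modulo Ramanujan's primes by Moree \cite{Moree}. Ford, Luca and Moree \cite{FLM} settled it for the Euler totient modulo every odd prime. Divisor sums were taken up by Ciolan, Languasco and Moree \cite{CLM}, and further modular forms by Charlton, Medvedovsky and Moree \cite{CMM}.

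\subsection{Euler-Kronecker constants}
Put $T(s)=\sum_{q\nmid\sigma_k(n)}n^{-s}$. The comparison is governed by the \emph{Euler-Kronecker constants}
\begin{equation}\label{EK}
\gamma_{k,q}=\lim_{s\to1^+}\Big(\frac{T'}{T}(s)+\frac{1-1/h}{s-1}\Big)\quad\text{and}\quad\gamma'_{k,q}=\gamma_{k,q}+\frac{\log q}{q-1},
\end{equation}
which depend only on $r$ and $q$.

\begin{CThm}[{\cite[Theorem 1]{CLM}}]\label{criterion}
We have
\[
S_{k,q}(x)=\frac{C_{k,q}\,x}{\log^{1/h}x}\Big(1+\frac{1-\gamma_{k,q}}{h\log x}+O_{k,q}\Big(\frac1{\log^2x}\Big)\Big).
\]
Hence Landau's approximation is better if $\gamma_{k,q}>1/2$, and Ramanujan's if $\gamma_{k,q}<1/2$. The same holds for $S'_{k,q}(x)$, with the constants $(1-1/q)C_{k,q}$ and $\gamma'_{k,q}$.
\end{CThm}

In \cite[Theorem 2]{CLM} it is shown that $\gamma_{k,q}>1/2$ whenever
\begin{equation}\label{old}
q\ge e^{2r(\log r+\log\log(r+2)+c_0)},
\end{equation}
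with $c_0$ an absolute constant. For $r=1$ the comparison is decided there for every $q$ \cite[Theorem 4]{CLM}. For $r=3$ and $r=5$, the other values that arise from the cusp forms studied in that paper, the answer is conjectured \cite[Conjectures 1 and 2]{CLM}. The computations reach $q=3000$, whereas already for $r=3$ the estimates apply only beyond $2\cdot10^9$. We know of no later progress on \eqref{old} or on the conjectures.

\subsection{Zero-free half-planes}
Some of our results use two theorems from the autumn of 2026. Both are at present available as preprints, and we use only their statements.

\begin{RThm}[{OpenAI \cite[Theorem 1.1]{OpenAI}}]\label{QRH}
No Dirichlet $L$-function has a zero with $\Re(s)>7/8$.
\end{RThm}

\begin{RThm}[Cureton and Thorner \cite{CT}, Liu \cite{Liu}]\label{HQRH}
No Hecke $L$-function of a finite order character of a number field has a zero with $\Re(s)>31/32$.
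\end{RThm}

\subsection{Statement of results}
Our first result replaces \eqref{old} by an almost linear bound.

\begin{Thm}\label{main1}
For every odd prime $q$ and every $k\ge1$ with $h$ even,
\begin{equation}\label{lower}
\gamma_{k,q}>\gamma-\frac{8\log(h\log q)+7}{h}.
\end{equation}
Landau's approximation is better than Ramanujan's, for both $S_{k,q}(x)$ and $S'_{k,q}(x)$, whenever
\[
q\ge120\,r\,(\log\log(r+2)+9).
\]
\end{Thm}

The second result shows that the factor $\log\log r$ is needed and identifies the constant that belongs in front of it. Put
\[
\kappa=\frac1{\gamma-1/2}=12.9507\ldots
\]
For $c>0$, let $R_c(X)$ be the number of odd primes $q\le X$ for which there is a $k$ such that $h$ is even, $h\ge c\log\log q$ and $\gamma_{k,q}\le1/2$.

\begin{Thm}\label{main2}
Let $c>0$ be fixed and let $X\to\infty$.
\begin{enumerate}[{\rm(i)}]
\item If $c<\kappa$, then $R_c(X)=X\exp\big(-(\log X)^{c/\kappa+o(1)}\big)$. In particular, $R_c(X)=X^{1-o(1)}$.
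\item If $c>\kappa$, then $R_c(X)\le X^{31/32+o(1)}$.
\item If $c>8\kappa$, then $R_c(X)$ is bounded.
\end{enumerate}
The same holds if the condition $\gamma_{k,q}\le1/2$ is replaced by $\gamma_{k,q}<1/2$ or by $\gamma'_{k,q}<1/2$.
\end{Thm}

\begin{Cor}\label{limsup}
Let $q_{\max}(r)$ be the largest prime $q\equiv1\pmod{2r}$ for which Ramanujan's approximation to $S_{r,q}(x)$ is better than Landau's, or $0$ if there is none. Then
\[
\kappa\le\limsup_{r\to\infty}\frac{q_{\max}(r)}{r\log\log r}\le8\kappa.
\]
\end{Cor}

For most $r$ there is no such prime at all. The second part of the next corollary answers a question from \cite[Section 11]{CLM}.

\begin{Cor}\label{almostall}
For all but $O(x\log\log x/\log x)$ integers $r\le x$, we have $\gamma_{r,q}>1/2$ for every prime $q\equiv1\pmod{2r}$. Among all pairs $(k,q)$ with $k,q\le x$ and $q$ prime, only $O(x(\log\log x)^3)$ have $\gamma_{k,q}\le1/2$.
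\end{Cor}

The passage from an exponential to a polynomial bound does not depend on Theorem \ref{QRH}. The following result is proved without it.

\begin{Thm}\label{main3}
We have $\gamma_{k,q}>1/2$ in each of the following cases:
\begin{enumerate}[{\rm(i)}]
\item $q\le4\cdot10^5$ and $h\ge250$;
\item $q>4\cdot10^5$ and $h\ge0.6\sqrt q\log^2q$;
\item $h\ge q^{\epsilon}$, where $\epsilon>0$ and $q$ is sufficiently large in terms of $\epsilon$.
\end{enumerate}
In particular, $\gamma_{k,q}>1/2$ if $r\le6$ and $q>250r$.
\end{Thm}

For $r\le6$ the remaining primes lie within the range computed in \cite{CLM}. This proves Conjectures 1 and 2 of that paper.

\begin{Thm}\label{main4}
Let $(k,q-1)=r\in\{3,5\}$. Ramanujan's approximation is better for the primes $q$ in Table \ref{tab}, and Landau's is better for all other $q$.
\end{Thm}

\begin{table}[ht]
\begin{tabular}{|c|c|l|}\hline
$r$ & function & primes $q$\\ \hline\hline
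$3$ & $S_{k,q}$ & $7,13,19,31,37,61,67,79,97,103,109,127,181$\\ \hline
$3$ & $S'_{k,q}$ & $7,13,19,31,61,67,97,109$\\ \hline
$5$ & $S_{k,q}$ & $11,31,41,71,101,131,241,271,311$\\ \hline
$5$ & $S'_{k,q}$ & $11,31,71,131,241,311$\\ \hline
\end{tabular}
\medskip
\caption{The primes for which Ramanujan's approximation is better}\label{tab}
\end{table}

\begin{Rem}
Theorem \ref{QRH} is used in Theorem \ref{main1}, and through it in Theorem \ref{main2}(iii), Corollary \ref{almostall} and the upper bound of Corollary \ref{limsup}. Theorem \ref{HQRH} is used only in Theorem \ref{main2}(ii). The other results need neither.
\end{Rem}

In \cite{CLM}, following \cite{FLM}, the constant $\gamma_{k,q}$ is expressed through a sum over prime powers $n$ with $n^r\equiv-1\pmod q$ and a correction $S(r,q)$. The initial terms of the sum are discarded, and $S(r,q)$ is bounded by roughly $q^{-1/r}$. This is the source of the exponential in \eqref{old}. Our starting point is that the harmful part of $S(r,q)$ is outweighed by the discarded terms: every prime makes a non-negative contribution to $\gamma_{k,q}$.

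We combine this with a smoothed explicit formula in the manner of Littlewood \cite{Littlewood} and Ihara \cite{Ihara}. The proof of Theorem \ref{main2} prescribes the values of a character at small primes, an idea used by Chowla \cite{Chowla}, and controls the larger primes by moments, as Granville and Soundararajan \cite{GS} and Lamzouri \cite{Lamzouri} did for quadratic characters. Here the order $h$ of the character has to grow with the modulus.

\subsection{Outline}
Section \ref{sec:pre} collects the analytic and algebraic tools. In Section \ref{sec:formula} we derive a formula for $\gamma_{k,q}$ and prove Theorem \ref{main1}. Theorem \ref{main2} is proved in Section \ref{sec:count}, and Theorems \ref{main3} and \ref{main4} in Section \ref{sec:conj}. Section \ref{sec:outlook} describes what remains open.

\section{Analytic and algebraic preliminaries}\label{sec:pre}
\subsection{The Euler product}
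For $p\ne q$, let $g_p$ be the order of $p^r$ modulo $q$. Put $\mu_p=q$ if $g_p=1$, and $\mu_p=g_p$ otherwise. Then $q\mid\sigma_k(p^a)$ if and only if $\mu_p\mid a+1$, and so (see \cite{Rankin} or \cite[Section 3]{CLM})
\[
T(s)=\zeta(s)\prod_{p\ne q}\frac{1-p^{-(\mu_p-1)s}}{1-p^{-\mu_ps}}.
\]
Put $b_q(s)=0$ and
\[
b_p(s)=\Big(\frac{\mu_p-1}{p^{(\mu_p-1)s}-1}-\frac{\mu_p}{p^{\mu_ps}-1}\Big)\log p\qquad(p\ne q).
\]
By \eqref{EK},
\begin{equation}\label{start}
\gamma_{k,q}=\gamma+\lim_{s\to1^+}\Big(\sum_pb_p(s)-\frac1{h(s-1)}\Big).
\end{equation}
Let $\cA$ be the set of primes with $p^r\equiv-1\pmod q$. These are the primes with $\mu_p=2$. For $u>1$ the sequence $n/(u^n-1)$ decreases. Hence, for real $s\ge1$,
\begin{equation}\label{bp}
b_p(s)=\frac{\log p}{p^s+1}\quad(p\in\cA),\qquad 0\le b_p(s)\le\frac{2\log p}{p^2-1}\quad(p\notin\cA).
\end{equation}
We abbreviate $b_p(1)$ to $b_p$.

\subsection{A smoothed explicit formula}
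For $x\ge1$ put
\[
w_x(n)=\max\Big\{0,1-\frac xn\Big\}^3\quad\text{and}\quad K(u)=\frac6{u(u+1)(u+2)(u+3)}.
\]

\begin{Lem}\label{explicit}
Let $\chi$ be a primitive Dirichlet character. Put $\delta_\chi=1$ if $L(s,\chi)=\zeta(s)$, and $\delta_\chi=0$ otherwise. For real $s>1$,
\[
\sum_n\frac{\Lambda(n)\chi(n)w_x(n)}{n^s}=\delta_\chi x^{1-s}K(s-1)-\sum_\rho x^{\rho-s}K(s-\rho),
\]
where $\rho$ runs over all zeros of $L(s,\chi)$, including the trivial ones.
\end{Lem}

\begin{proof}
For $\Re(u)>0$ we have $K(u)=\int_1^\infty(1-1/\tau)^3\tau^{-u-1}d\tau$. By Mellin inversion, the left-hand side equals
\[
-\frac1{2\pi i}\int_{\Re(u)=(s-1)/2}\frac{L'}{L}(s-u,\chi)\,x^{-u}K(u)\,du.
\]
Since $K(u)\ll|u|^{-4}$ and $x\ge1$, the usual bounds for $L'/L$ (see \cite[Chapters 17 and 19]{Davenport}) allow us to move the line to the right indefinitely. The poles crossed are $u=s-\rho$ and, if $\delta_\chi=1$, $u=s-1$.
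\end{proof}

We write non-trivial zeros as $\rho=\beta+it$, so that $0<\beta<1$.

\begin{Lem}\label{zerosum}
For every non-trivial zero,
\[
|K(1-\rho)|\le\min\Big\{\frac1{1-\beta},\frac6{t^2}\Big\}\,\Re\frac1{2-\rho}.
\]
The sum of $\Re\,1/(2-\rho)$ over the non-trivial zeros is at most $0.52\log q$ for $L(s,\chi)$ with $\chi$ non-principal modulo $q$, and at most $0.07$ for $\zeta(s)$.
\end{Lem}

\begin{proof}
The quotient of $|K(1-\rho)|$ by $\Re\,1/(2-\rho)$ is
\[
\frac{6\,|2-\rho|}{(2-\beta)\,|1-\rho|\,|3-\rho|\,|4-\rho|}.
\]
It is at most $1/(1-\beta)$, because $|2-\rho|/|1-\rho|\le(2-\beta)/(1-\beta)$ and $|3-\rho||4-\rho|\ge6$. It is at most $6/t^2$, because $|2-\rho|\le|3-\rho|$.

By the Hadamard factorization \cite[Chapter 12]{Davenport}, with $\nu=(1-\chi(-1))/2$,
\[
\sum_\rho\Re\frac1{2-\rho}=\frac12\log\frac q\pi+\frac12\frac{\Gamma'}{\Gamma}\Big(1+\frac\nu2\Big)+\Re\frac{L'}{L}(2,\chi).
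\]
As $|L'/L(2,\chi)|\le-\zeta'/\zeta(2)<0.570$ and $q\ge3$, this is at most
\[
\tfrac12\log q-0.572+0.019+0.570\le0.52\log q.
\]
For $\zeta(s)$ the sum equals $3/2-(\log\pi+\gamma)/2+\zeta'/\zeta(2)=0.069\ldots$
\end{proof}

\subsection{Zeros of Dirichlet $L$-functions}
Where we avoid Theorem \ref{QRH}, we use the following facts.

\begin{CThm}\label{zeros}
\leavevmode
\begin{enumerate}[{\rm(1)}]
\item {\rm(Platt \cite{Platt})} If $\chi$ is primitive modulo $q\le4\cdot10^5$, then every non-trivial zero of $L(s,\chi)$ with $|t|\le10^8/q$ has $\beta=1/2$.
\item {\rm(McCurley \cite{McCurley})} For $q\ge10$, the product $\prod_{\chi\bmod q}L(s,\chi)$ has at most one zero with $1-\beta\le1/(10\log\max\{q,q|t|\})$. Such a zero $\beta_0$ is real and simple, and belongs to a quadratic character.
\item {\rm(\cite[Proposition 1.11]{BMOR}; Siegel, see \cite[Chapter 21]{Davenport})} This zero satisfies $(1-\beta_0)^{-1}\le\sqrt q\,(\log q)^2/40$, and $(1-\beta_0)^{-1}\ll_\epsilon q^\epsilon$ for every $\epsilon>0$.
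\item {\rm(Montgomery \cite[Theorem 12.2]{Montgomery})} For $X,V\ge2$, the primitive $L$-functions of conductor at most $X$ have altogether $O((X^2V)^{2/7}\log^{14}(XV))$ zeros with $\beta\ge7/8$ and $|t|\le V$.
\end{enumerate}
\end{CThm}

\subsection{Kummer extensions}\label{sec:kummer}
Let $h\ge4$ and $F=\Q(\zeta_h)$. This field is totally complex, of degree $d=\varphi(h)$ and absolute discriminant $D_F\le h^d$. For a finite set $P$ of primes, the extension $F(p^{1/h}:p\in P)/F$ is abelian of exponent dividing $h$, and its conductor divides
\begin{equation}\label{conductor}
h^3\prod_{p\in P}p.
\end{equation}
Indeed, it is unramified outside this integer, and tamely ramified at the primes not dividing $h$. At a prime dividing $h$, a local unit congruent to $1$ modulo $h^3$ is an $h$-th power by Hensel's lemma, hence a local norm.

We need the following special case of the Chebotarev density theorem.

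\begin{CThm}[{Thorner and Zaman \cite[Theorem 1.4]{TZ}}]\label{cheb}
There are absolute constants $c_1,c_2>0$ with the following property. Let $E\supseteq F$ be Galois over $\Q$ and abelian over $F$. Put $Q=D_Fd^d\max\Nm\mathfrak f_\xi$, where $\mathfrak f_\xi$ runs over the conductors of the characters $\xi$ of $\Gal(E/F)$. Let $g\in\Gal(E/F)$ be central in $\Gal(E/\Q)$. For $X\ge Q^{c_1}$, the number of primes up to $X$ that are unramified in $E$ and have Frobenius element $g$ is
\[
\frac{\Li(X)-\xi_1(g)\Li(X^{\beta_1})}{[E:\Q]}\Big(1+O\big(e^{-c_2\log X/\log Q}+e^{-\sqrt{c_2(\log X)/d}}\big)\Big).
\]
Here $\beta_1>1-1/(8\log Q)$ is the possible exceptional real zero of $\prod_\xi L(s,\xi)$, and $\xi_1$ is the real character to which it belongs. The term involving them is omitted if there is no such zero.
\end{CThm}

The zero $\beta_1$ is a zero of the Dedekind zeta function of the field cut out by $\xi_1$, which has degree $n\le2d$ and discriminant $D\le Q^2$. Stark's bound $1-\beta_1\gg(n^n\log D+D^{1/n})^{-1}$, see \cite[Theorem 1$'$]{Stark}, therefore gives
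\begin{equation}\label{stark}
1-\beta_1\ge Q^{-O(1)}.
\end{equation}

\subsection{Sums of Hecke characters}
From now on $X$ is large and $\cL=\log X$.

\begin{Lem}\label{hecke}
Let $4\le h\le250\log\cL$, and let $\xi$ be a non-principal ray class character of $F$ modulo $\fm$. Put $J(\xi)=\sum_\fa\xi(\fa)e^{-\Nm\fa/X}$, the sum being over the non-zero integral ideals. Uniformly in $h$ and $\xi$, the following hold.
\begin{enumerate}[{\rm(1)}]
\item If $\log\Nm\fm\le\cL/\log\cL$, then $|J(\xi)|\le X^{1/2+o(1)}$.
\item If $\log\Nm\fm\le\cL\log^2\cL$, then Theorem \ref{HQRH} implies $|J(\xi)|\le X^{31/32+o(1)}$.
\end{enumerate}
Moreover, $\sum_\fa e^{-\Nm\fa/X}\le X\exp(O(\log^2\cL))$.
\end{Lem}

\begin{proof}
The function $L(s,\xi)$ is entire, so for every $\sigma\ge1/2$,
\[
J(\xi)=\frac1{2\pi i}\int_{\Re(s)=\sigma}L(s,\xi)\Gamma(s)X^s\,ds.
\]
For fixed $\sigma$, the integral of $(|t|+3)^{O(d)}|\Gamma(\sigma+it)|$ is at most $\exp(O(d\log2d))=X^{o(1)}$. Thus $|J(\xi)|\le X^{\sigma+o(1)}$, provided that
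\begin{equation}\label{lind}
|L(\sigma+it,\xi)|\le X^{o(1)}(|t|+3)^{O(d)}.
\end{equation}

Put $G(t)=\log(D_F\Nm\fm)+d\log(|t|+3)$. The convexity bound \cite[Theorem 5]{Rademacher} gives $|L(\sigma+it,\xi)|\le e^{O(G(t))}$ for $\sigma\ge1/2$, with an absolute constant. (For imprimitive $\xi$, the extra Euler factors contribute a factor of at most $\Nm\fm$.) In case (1) this is \eqref{lind} with $\sigma=1/2$.

In case (2), put $\theta=31/32$ and fix a small $\epsilon>0$. The function $\log L(s,\xi)$ is holomorphic for $\Re(s)>\theta$. Consider circles centered at $2+it$. On the circle of radius $1/2$ this function is $O(d)$. By the Borel-Carath\'eodory lemma it is $O_\epsilon(G(t))$ on the circle of radius $2-\theta-\epsilon/2$. The three circles theorem now gives a $\delta=\delta(\epsilon)\in(0,1)$ with
\[
\log L(\theta+\epsilon+it,\xi)\ll_\epsilon d^\delta G(t)^{1-\delta}\le d\,(\log(D_F\Nm\fm))^{1-\delta}+d\log(|t|+3).
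\]
The first term on the right is $o(\cL)$, so \eqref{lind} holds with $\sigma=\theta+\epsilon$.

Finally, with $\sigma=1+1/\cL$ we have $\sum_\fa e^{-\Nm\fa/X}\le X^\sigma\zeta(\sigma)^d\le eX(\cL+1)^d$.
\end{proof}

\section{A formula for $\gamma_{k,q}$ and proof of Theorem \ref{main1}}\label{sec:formula}
\subsection{The formula}
For $x\ge1$ put
\[
v_x(p)=\Big(\frac1{p+1}-\frac{w_x(p)}p\Big)\log p\quad\text{and}\quad B(x)=\sum_{p\in\cA}v_x(p)+\sum_{p\notin\cA}b_p.
\]
Since $1-3x/p\le w_x(p)\le1-1/p$, we have
\begin{equation}\label{v}
0\le v_x(p)\le\min\Big\{\frac{\log p}p,\frac{3x\log p}{p^2}\Big\}.
\end{equation}
Together with \eqref{bp}, this shows that $B(x)$ is a convergent sum of non-negative terms. We also put
\[
M(x)=\sup_\rho\,x^{\beta-1}\min\Big\{\frac1{1-\beta},\frac6{t^2}\Big\},
\]
where $\rho$ runs over the non-trivial zeros of all $L(s,\chi)$ with $\chi$ non-principal modulo $q$.

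\begin{Prop}\label{formula}
For every $x\ge1$,
\[
\gamma_{k,q}=\gamma+B(x)-\frac{\log x}h+\Delta,\qquad|\Delta|\le\frac{1.84}h+\frac4{\sqrt x}+0.52\,M(x)\log q.
\]
One simple real zero $\beta_0$ of $\prod_\chi L(s,\chi)$ may be left out of the supremum defining $M(x)$, if $1/(h(1-\beta_0))$ is added to the bound.
\end{Prop}

\begin{proof}
Let $\chi$ be a character modulo $q$ of order $h$. Its kernel consists of the solutions of $n^r\equiv1\pmod q$. Hence $\chi(n)$ has the same order as $n^r$ modulo $q$, and $p\in\cA$ if and only if $\chi(p)=-1$. Put $\chi_j=\chi^j$ for $1\le j<h$, let $\chi_0$ be identically $1$, and put
\[
a(n)=\frac1h\sum_{j=0}^{h-1}(-1)^j\chi_j(n).
\]
For $q\nmid n$ this is the indicator of $\chi(n)=-1$, and for $q\mid n$ it is $1/h$. By Lemma \ref{explicit},
\begin{equation}\label{average}
\sum_{p\in\cA}\frac{w_x(p)\log p}{p^s}+P(s)=\frac{x^{1-s}K(s-1)}h-\frac1h\sum_{j=0}^{h-1}(-1)^j\sum_{L(\rho,\chi_j)=0}x^{\rho-s}K(s-\rho),
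\end{equation}
where $P(s)$ is the sum of $a(n)\Lambda(n)w_x(n)n^{-s}$ over $n=q$ and the higher prime powers.

We let $s\to1^+$. Since $|(p^s+1)^{-1}-w_x(p)p^{-s}|\le(1+3x)p^{-2}$, dominated convergence and \eqref{bp} give
\[
\sum_pb_p(s)-\sum_{p\in\cA}\frac{w_x(p)\log p}{p^s}\longrightarrow B(x).
\]
Also $x^{1-s}K(s-1)-1/(s-1)\to-\log x-11/6$. The sums over zeros converge uniformly for $1\le s\le2$, as no zero equals $1$. Hence \eqref{start} and \eqref{average} give the stated formula with
\[
\Delta=-\frac{11}{6h}-P(1)-\frac1h\sum_{j=0}^{h-1}(-1)^j\sum_{L(\rho,\chi_j)=0}x^{\rho-1}K(1-\rho).
\]

The term $n=q$ of $P(1)$ occurs only if $q>x$, and is then at most $(\log q)/(2q)\le0.37/\sqrt x$. The Chebyshev functions satisfy $\psi(u)-\vartheta(u)<1.43\sqrt u$, see \cite[Theorem 13]{RS}. So the higher prime powers contribute at most
\[
\int_x^\infty\frac{\psi(u)-\vartheta(u)}{u^2}\,du\le\frac{2.86}{\sqrt x}.
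\]
The trivial zeros contribute at most $x^{-1}\sum_{n\ge1}K(n)=1/(3x)$. These three bounds add up to less than $4/\sqrt x$.

For the non-trivial zeros we use Lemma \ref{zerosum}. Those of $\zeta(s)$ have $|t|>14$ and contribute at most $0.07\cdot6/(14^2h)<0.003/h$, and $11/6+0.003<1.84$. The others contribute at most $0.52\,M(x)\log q$. A simple real zero $\beta_0$ treated separately contributes at most $K(1-\beta_0)/h\le1/(h(1-\beta_0))$.
\end{proof}

\begin{Rem}
The term $B(x)$ need not be small. If $q\mid2^r+1$ and $x\ge2$, then $B(x)\ge(\log2)/3$, however large $h$ is. For the comparison with $1/2$ we need only $B(x)\ge0$.
\end{Rem}

\subsection{The proof of Theorem \ref{main1}}
Take $x=(h\log q)^8$. By Theorem \ref{QRH} we have $M(x)\le8x^{-1/8}=8/(h\log q)$. Also $4/\sqrt x\le1/(2h)$. Thus $|\Delta|\le(1.84+0.5+4.16)/h<7/h$, and \eqref{lower} follows from $B(x)\ge0$.

Now put $u=\log\log(r+2)>0$ and suppose that $q\ge120r(u+9)$. Then $h\ge120u+1079$. From $q\le(r+2)h$ we get $\log q\le(1+\log h)\log(r+2)$, and so
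\[
8\log(h\log q)+7\le f(h):=\frac{h-1079}{15}+8\log h+8\log(1+\log h)+7.
\]
We have $f(1079)<80<0.077\cdot1079$, and $f'(h)<1/15+10/1079<0.077$ for $h\ge1079$. Therefore $\gamma'_{k,q}>\gamma_{k,q}>\gamma-0.077>1/2$, and Classical Theorem \ref{criterion} completes the proof.\qed

\subsection{The proof of Corollary \ref{almostall}}
By Theorem \ref{main1}, there is an $H\ll\log\log x$ such that $r\le x$ and $\gamma_{r,q}\le1/2$ imply $h\le H$. By the Brun-Titchmarsh inequality, the number of $r\le x$ with $rh+1$ prime is $O(hx/(\varphi(h)\log x))$. Summing over $h\le H$ gives the first claim.

For the second, the prime $q=2$ accounts for at most $x$ pairs. If $h$ is odd, then $\cA$ is empty and the Euler-Kronecker constant is $\gamma+\sum_pb_p>1/2$. For the remaining pairs $h\le H$, and $k$ is a multiple of $(q-1)/h$. Their number is at most $\sum_{q\le x}\sum_{h\le H}hx/(q-1)\ll x(\log\log x)^3$.\qed

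\section{Proof of Theorem \ref{main2}}\label{sec:count}
If $\gamma_{k,q}\le1/2$, then \eqref{lower} gives $h<\kappa(8\log h+8\log\log q+7)$, and so
\begin{equation}\label{eight}
h\le(8\kappa+o(1))\log\log q\qquad(q\to\infty).
\end{equation}
This proves (iii). For the other parts, it suffices to prove the upper bounds under the condition $\gamma_{k,q}\le1/2$ and the lower bound under the condition $\gamma'_{k,q}<1/2$. Implied constants in this section may depend on $c$ and on the fixed parameters $a,a'$ chosen below.

\subsection{Reduction to a short sum over primes}
Call a prime $q\in(\sqrt X,X]$ \emph{good} if no $L(s,\chi)$ with $\chi$ non-principal modulo $q$ has a zero with $\beta>7/8$ and $|t|\le\cL$. By Classical Theorem \ref{zeros}(4), all but $O(X^{2/3})$ primes $q\le X$ are good.

Fix $0<a<2$ and put
\[
y=\cL^a,\qquad z=\cL^{16},\qquad v(p)=v_z(p).
\]
For $q\equiv1\pmod h$ we define $\cA$ using $r=(q-1)/h$, and put
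\[
Z_h(q)=\sum_{y<p\le z^2}v(p)\Big(\mathbf 1_{\cA}(p)-\frac1h\Big).
\]
By \eqref{v} and Mertens' theorem,
\begin{equation}\label{mertens}
\sum_{y<p\le z^2}v(p)=\log(z/y)+O(1).
\end{equation}

\begin{Lem}\label{short}
Let $X$ be large and $q$ good. If $h>250\log\cL$, then $\gamma_{k,q}>1/2$. Otherwise
\[
\gamma_{k,q}=\gamma-\frac{\log y}h+\sum_{p\le y}b_p+Z_h(q)+O\Big(\frac1h\Big).
\]
\end{Lem}

\begin{proof}
We have $M(z)\le\max\{8z^{-1/8},6\cL^{-2}\}=8\cL^{-2}$. By Proposition \ref{formula},
\[
\gamma_{k,q}=\gamma+B(z)-\frac{\log z}h+O\Big(\frac1h+\frac1\cL\Big).
\]
The first claim follows, since $16/250<\gamma-1/2$. Next, $v(p)=b_p$ for $p\in\cA$ with $p\le z$. So \eqref{bp} and \eqref{v} give
\[
B(z)=\sum_{p\le y}b_p+\sum_{y<p\le z^2,\ p\in\cA}v(p)+O(1/y).
\]
The second claim now follows from \eqref{mertens}.
\end{proof}

\subsection{The upper bounds}
Suppose that $a<c/\kappa$, and put $2\eta=1/\kappa-a/c>0$. Let $q$ be a good prime counted by $R_c(X)$, with corresponding $k$ and $h$. By Lemma \ref{short}, we have $c(\log\cL-1)\le h\le250\log\cL$ and
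\[
\tfrac12\ge\gamma_{k,q}\ge\tfrac12+2\eta+Z_h(q)-o(1).
\]
Hence $|Z_h(q)|\ge\eta$. Let $N_h$ be the number of primes $q\in(\sqrt X,X]$ with $q\equiv1\pmod h$ and $|Z_h(q)|\ge\eta$. We have shown that
\begin{equation}\label{RcNh}
R_c(X)\le\sum_{4\le h\le250\log\cL,\ 2\mid h}N_h+O(X^{2/3}).
\end{equation}

To bound $N_h$, we extend $Z_h$ to the ideals of $F=\Q(\zeta_h)$. For $p>y$, let $\xi_p(\fa)=(p/\fa)_h$ be the $h$-th power residue symbol, taken to be $0$ if $\fa$ is not coprime to $hp$. Put
\[
Y_p(\fa)=\frac1h\sum_{j=1}^{h-1}(-1)^j\xi_p(\fa)^j\quad\text{and}\quad Z(\fa)=\sum_{y<p\le z^2}v(p)Y_p(\fa).
\]
The values of $Y_p$ lie in $\{0,-1/h,1-1/h\}$, so $Z(\fa)$ is real. If $q>\sqrt X$ and $q\equiv1\pmod h$, then a prime $\mathfrak q$ above $q$ has norm $q$, and $\xi_p(\mathfrak q)\equiv p^{(q-1)/h}\pmod{\mathfrak q}$. Thus $Z(\mathfrak q)=Z_h(q)$. For every integer $m\ge1$ it follows that
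\[
\eta^{2m}N_h\le e\sum_\fa Z(\fa)^{2m}e^{-\Nm\fa/X}
=e\sum_{y<p_1,\dots,p_{2m}\le z^2}\ \prod_{i=1}^{2m}v(p_i)\ \sum_\fa e^{-\Nm\fa/X}\prod_{i=1}^{2m}Y_{p_i}(\fa).
\]

Consider first the tuples in which no prime occurs exactly once. By \eqref{v}, there is a $U\ll(\log y)/y$ that bounds both $\max_{p>y}v(p)$ and $\sum_{p>y}v(p)^2$. Suppose that $emU\le1$. Each of these tuples determines a partition of $\{1,\dots,2m\}$ into $l\le m$ blocks of size at least $2$. The tuples belonging to one partition have total weight $\sum\prod v(p_i)\le U^{2m-l}$. The number of partitions is at most $l^{2m}/l!\le(em)^{2m-l}$. So the total weight is at most
\[
\sum_{l\le m}(emU)^{2m-l}\le m(emU)^m.
\]
For these tuples we bound the inner sum by $|Y_p|\le1$ and the last assertion of Lemma \ref{hecke}.

Now suppose that some prime $p$ occurs exactly once. The product $\prod Y_{p_i}$ is a linear combination of the characters $\xi=\prod\xi_{p_i}^{j_i}$ with $1\le j_i<h$, and the absolute values of the coefficients add up to less than $1$. Such a $\xi$ is the power residue symbol of $n=\prod p_i^{j_i}$. As $p>y>h$, the prime $p$ is unramified in $F$. Its exponent in $n$ is not divisible by $h$, so $n$ is not an $h$-th power in $F$. By Artin reciprocity and \eqref{conductor}, $\xi$ is a non-principal ray class character modulo $\fm=(h^3p_1\cdots p_{2m})$, and
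\[
\log\Nm\fm\le d\,(3\log h+4m\log z)\ll m\log^2\cL.
\]
Let $J$ be the maximum of $|J(\xi)|$ over these characters. Using \eqref{mertens}, we arrive at
\begin{equation}\label{moment}
N_h\ll mX\exp(O(\log^2\cL))\Big(\frac{emU}{\eta^2}\Big)^m+\Big(\frac{\log z}\eta\Big)^{2m}J.
\end{equation}

\subsubsection{The case $c<\kappa$}
Fix $0<a'<a<c/\kappa$ and take $m=\lceil\cL^{a'}\rceil$. Then $mU\to0$, so the first term in \eqref{moment} is at most $X\exp(-2\cL^{a'})$ for large $X$. By Lemma \ref{hecke}(1), the second is at most $X^{1/2+o(1)}$. By \eqref{RcNh}, we get $R_c(X)\le X\exp(-\cL^{a'})$ for large $X$. Letting $a'$ approach $c/\kappa$ gives the upper bound in (i).

\subsubsection{The case $c>\kappa$}
Fix $1<a<\min\{2,c/\kappa\}$ and take
\[
m=\Big\lceil\frac{2\cL}{(a-1)\log\cL}\Big\rceil.
\]
Then $mU\ll\cL^{1-a}$, so for large $X$ we have $(emU/\eta^2)^m\le\cL^{(1-a)m/2}\le1/X$. The first term in \eqref{moment} is therefore at most $X^{o(1)}$. Also $(\eta^{-1}\log z)^{2m}=\exp(O(m\log\log\cL))=X^{o(1)}$, and $J\le X^{31/32+o(1)}$ by Lemma \ref{hecke}(2). With \eqref{RcNh}, this proves (ii).

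\subsection{The lower bound}
Let $c<\kappa$. Fix $c/\kappa<a<1$ and put $2\eta=a/c-1/\kappa>0$. Let $h$ be the least multiple of $4$ with $h\ge c\log\cL$. Put
\[
F=\Q(\zeta_h)\quad\text{and}\quad E=F(p^{1/h}:p\le y),
\]
and let $\cP$ be the set of primes $q\le X$ that split completely in $E$.

Let $q\in\cP$ be good, and take $k=r=(q-1)/h$. Every $p\le y$ is an $h$-th power modulo $q$. So $\mu_p=q$ and $b_p\le q(\log p)/(2^{q-1}-1)$, which gives $\sum_{p\le y}b_p=o(1)$. By Lemma \ref{short} and \eqref{EK},
\begin{equation}\label{onP}
\gamma'_{k,q}=\tfrac12-2\eta+Z_h(q)+o(1).
\end{equation}
Since $h\ge c\log\log q$, it remains to find many $q\in\cP$ with $Z_h(q)\le\eta$.

For $y<p\le z^2$ put $E_p=E(p^{1/h})$. By \eqref{conductor}, the quantity $Q$ in Classical Theorem \ref{cheb} satisfies $\log Q\ll hy\ll\cL^a\log\cL$ for $E$ and for all the $E_p$. The relative error in that theorem is thus $o(1)$, uniformly in $p$. Let $\beta$ and $\beta_p$ be the possible exceptional zeros for $E$ and $E_p$. Terms involving them are to be omitted when they do not exist. Taking $g=1$, we get
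\begin{equation}\label{countP}
\#\cP=(1+o(1))\frac{\Li(X)-\Li(X^\beta)}{[E:\Q]}\ge X\exp(-O(\cL^a\log\cL)),
\end{equation}
where we used \eqref{stark} and $[E:\Q]\le h^{y}$.

The prime $p$ is unramified in $E$. By Eisenstein's criterion, $\Gal(E_p/E)$ is therefore cyclic of order $h$. It is a normal subgroup of $\Gal(E_p/\Q)$, so its unique element $g$ of order $2$ is central. This element sends $p^{1/h}$ to $-p^{1/h}$. Hence a prime $q$ has Frobenius element $g$ exactly when $q\in\cP$ and $p^{(q-1)/h}\equiv-1\pmod q$. Since $4\mid h$, the element $g$ is a square in $\Gal(E_p/F)$, and every real character takes the value $1$ on it. Classical Theorem \ref{cheb} gives
\begin{equation}\label{countp}
\#\{q\in\cP:p^{(q-1)/h}\equiv-1\ (\mathrm{mod}\ q)\}=(1+o(1))\frac{\Li(X)-\Li(X^{\beta_p})}{h\,[E:\Q]}\le(1+o(1))\frac{\#\cP}h.
\end{equation}
To justify the inequality, suppose first that $\beta$ exists and $1-\beta\le(\log\cL)/\cL$. Then $(1-\beta)\log Q=o(1)$ for $E_p$ too. The characters of $E/F$ are among those of $E_p/F$, so $\beta_p=\beta$, and \eqref{countP} gives the claim. In the remaining case $\#\cP=(1+o(1))\Li(X)/[E:\Q]$, and we drop the term $-\Li(X^{\beta_p})$.

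Write $Z_h(q)=W(q)-W_0$, where
\[
W(q)=\sum_{y<p\le z^2,\ p\in\cA}v(p)\ge0\quad\text{and}\quad W_0=\frac1h\sum_{y<p\le z^2}v(p)=\frac{16-a}c+o(1).
\]
By \eqref{countp}, the mean of $W(q)$ over $\cP$ is at most $(1+o(1))W_0$. By Markov's inequality, the proportion of $q\in\cP$ with $Z_h(q)>\eta$ is at most $W_0/(W_0+\eta)+o(1)$, which is bounded away from $1$. By \eqref{countP}, only $o(\#\cP)$ primes $q\le X$ fail to be good. So \eqref{onP} gives $\gamma'_{k,q}<1/2$ for a positive proportion of the primes in $\cP$. Letting $a$ approach $c/\kappa$ in \eqref{countP} completes the proof of Theorem \ref{main2}.\qed

\subsection{The proof of Corollary \ref{limsup}}
Let $c<\kappa$. The primes just constructed have $q>\sqrt X$ and $h\ll\log\cL$, so $r\to\infty$ with $X$. They satisfy $q>rh\ge cr\log\log r$, which gives the lower bound. Conversely, if Ramanujan's approximation is better, then $\gamma_{r,q}\le1/2$. Theorem \ref{main1} then gives $\log\log q\sim\log\log r$ as $r\to\infty$, and the upper bound follows from \eqref{eight}.\qed

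\section{Proof of Theorems \ref{main3} and \ref{main4}}\label{sec:conj}
\begin{proof}[Proof of Theorem \ref{main3}]
In each case we use Proposition \ref{formula} with $B(x)\ge0$, and the inequality $\gamma-1/2>0.0772$.

(i) Take $x=4\cdot10^6$. By Classical Theorem \ref{zeros}(1), every non-trivial zero has $\beta=1/2$ or $|t|>250$. So $M(x)\le\max\{2/2000,6/250^2\}=0.001$. Since $\log x<15.21$ and $\log q<12.9$,
\[
\gamma-\gamma_{k,q}\le\frac{15.21+1.84}{250}+0.002+0.52\cdot0.001\cdot12.9<0.077.
\]

(ii) Take $x=\exp(10\log^2q)$, and leave the possible zero $\beta_0$ of Classical Theorem \ref{zeros}(2) out of $M(x)$. Any other zero with $|t|\le1$ has $x^{\beta-1}/(1-\beta)\le10(\log q)/q$. For $|t|>1$ we have
\[
x^{\beta-1}\le\exp\Big(-\frac{\log^2q}{\log q+\log|t|}\Big)\le\exp(-\log q+\log|t|)=\frac{|t|}q,
\]
so $6x^{\beta-1}/t^2\le6/q$. Thus $M(x)\le10(\log q)/q$, and
\begin{equation}\label{classical}
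\gamma-\gamma_{k,q}\le\frac{10\log^2q+1.84}h+\frac1{h(1-\beta_0)}+\frac{5.2\log^2q}q+\frac4{\sqrt x}.
\end{equation}
Under the hypotheses of (ii), and by Classical Theorem \ref{zeros}(3), the four terms are at most $0.027$, $1/24$, $0.003$ and $0.001$. Their sum is less than $0.073$.

(iii) By Siegel's bound, with $\epsilon/2$ in place of $\epsilon$, the right-hand side of \eqref{classical} tends to $0$ as $q\to\infty$.

Finally, let $r\le6$ and $q>250r$, so that $h\ge250$. If $q\le4\cdot10^5$, then (i) applies. For $q\ge4\cdot10^5$ the function $(q-1)/(\sqrt q\log^2q)$ increases and exceeds $3.7$. In that range $h\ge(q-1)/6>0.6\sqrt q\log^2q$, and (ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
As $r$ is odd, $h$ is even. By Theorem \ref{main3}, we have $\gamma'_{k,q}>\gamma_{k,q}>1/2$ for $q>750$ if $r=3$, and for $q>1250$ if $r=5$. For the remaining primes we rely on the computation in \cite[Section 10]{CLM}, which we have not repeated. It decides the comparison for all $r\le6$ and $q\le3000$. Its outcome for $r=3$ and $r=5$, recorded in \cite[Conjectures 1 and 2]{CLM}, is Table \ref{tab}.
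\end{proof}

\section{Outlook}\label{sec:outlook}
We have determined the order of the threshold, and its constant outside a power-saving set of primes. We have not been able to show that this set is finite when $\kappa<c\le8\kappa$. Extrapolating the formula in Theorem \ref{main2}(i) to $c>\kappa$ suggests that it is.

\begin{Con}
The function $R_c(X)$ is bounded for every $c>\kappa$. In particular, the upper limit in Corollary \ref{limsup} equals $\kappa$.
\end{Con}

If all Dirichlet $L$-functions are free of zeros for $\Re(s)>\theta$, then the choice $x=(h\log q)^{1/(1-\theta)}$ in Proposition \ref{formula} replaces $8\kappa$ by $\kappa/(1-\theta)$. The Generalized Riemann Hypothesis thus gives $2\kappa$. The same factor $2$ separates Littlewood's conditional bounds for $L(1,\chi)$ from the extreme values found by Chowla, so the conjecture is likely to need more than a zero-free region.

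\end{document}
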